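\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\title{Transverse Instability of Periodic Waves in the Generalized
Kadomtsev-Petviashvili Equation: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of a theorem of Johnson and Zumbrun: a periodic
traveling wave of the generalized Korteweg-de Vries equation is unstable to long transverse
perturbations in the generalized Kadomtsev-Petviashvili equation whenever the Jacobian of its period
and mass has the sign of the transverse dispersion. The high frequency asymptotics of the original
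proof are replaced by the orthogonality of two terms in the eigenvalue equation. The computer assisted
low frequency expansion is replaced by one integration by parts, which exhibits the Jacobian matrix as
a Gram matrix of the linearized energy. No Evans function or instability index theorem is used.
\end{abstract}

\section{Introduction}

The generalized Korteweg-de Vries (gKdV) equation
\begin{equation}\label{gkdv}
u_t=u_{xxx}+f(u)_x
\end{equation}
describes long dispersive waves moving in a single direction. Allowing slow variation in a second
direction $y$ leads to the generalized Kadomtsev-Petviashvili (gKP) equation
\begin{equation}\label{gkp}
\left(u_t-u_{xxx}-f(u)_x\right)_x+\sigma u_{yy}=0,\qquad \sigma=\pm1,
\end{equation}
known for quadratic $f$ as KP-I if $\sigma=1$ and as KP-II if $\sigma=-1$. Every traveling wave of
\eqref{gkdv} also solves \eqref{gkp}, and the question of whether it withstands $y$-dependent
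perturbations goes back to \cite{KP}.

The periodic waves of a given speed depend on two constants of integration, $a$ and $E$. Writing $T$
for the period and $M$ for the mass, Johnson and Zumbrun \cite[Theorem 1]{JZ} proved that such a wave is
spectrally unstable, at every small nonzero transverse wave number, provided that
\[
\sigma\,\{T,M\}_{a,E}>0,\qquad\text{where}\quad \{T,M\}_{a,E}:=T_aM_E-T_EM_a.
\]
They compare the signs of a periodic Evans function at high and low frequency. The first sign is
obtained from several changes of variables, a block-triangular tracking lemma and an averaging argument.
The second comes from a fourth order expansion of a $4\times4$ determinant, completed by computer algebra.

Other methods have since been applied in special cases. Haragus \cite{Ha} treated small KdV waves by
perturbation theory on the space of functions of mean zero. Hakkaev, Stanislavova and Stefanov
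\cite{HSS} treated explicit elliptic waves for $\sigma=1$, near a critical transverse wave number, by a
bifurcation argument of the kind given in \cite{RT}. We know of no second proof of the full theorem in the
literature. The nearest route through known results would combine a Hamiltonian-Krein index theorem
\cite{HK,LZ} with the Morse index count of Bronski, Johnson and Kapitula \cite{BrJK} (see also \cite{BMR}).
That count first reads the index of a Hill operator from the slope of its Floquet discriminant, and then
corrects it for the constraint of mean zero. It splits into cases according to the sign of $T_E$, which
is assumed not to vanish.

Our aim is to prove the full theorem from textbook facts: the min-max principle, Rellich's theorem, and
the fact that a Dirichlet eigenfunction without interior zeros is the ground state. There are two steps.
The first shows that an odd Morse index forces a real eigenvalue. For matrices this is Thomson's
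classical theorem on gyroscopic stabilization, and infinite dimensional versions are well known; see
\cite{GSS}, the survey \cite{KB}, and \cite{LZ}, where Galerkin approximation is also used. In our setting
a one-line estimate suffices to pass to the limit from matrices. The second step finds the Morse index by
cutting the wave at its two turning points. This is Morse's device of broken Jacobi fields
\cite[\S15]{Mi}, together with the familiar observation that $u_x$ is a ground state on a half period
(see, e.g., \cite{BH}). The resulting count agrees with that of \cite{BrJK}. What shortens it here is the
choice of two broken fields of mean zero whose Gram matrix is exactly $\partial(T,M)/\partial(E,a)$, so
that there are no cases and no condition on $T_E$.

The paper is organized as follows. Section 2 collects the identities we need for the wave profile.
Section 3 carries out the two steps and ends with the theorem. Section 4 contains closing remarks.

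\section{Properties of the Periodic gKdV Waves}

We take $f$ to be of class $C^3$ near the range of the wave, and use the notation of \cite{JZ}. The
profile of a traveling wave $u(x+ct)$ of \eqref{gkdv} satisfies
\begin{equation}\label{ode}
u_{xx}=-V'(u),\qquad \tfrac12u_x^2+V(u)=E,\qquad V(u):=F(u)-au-\tfrac c2u^2,
\end{equation}
where $F'=f$ and $a,E$ are constants. The speed $c$ is fixed throughout.

Let $u$ be a nonconstant periodic solution, with minimal period $T=2\ell$, minimum $u_-$ and maximum
$u_+$. By uniqueness for the initial value problem, $V'(u_\pm)\ne0$ and $u$ is symmetric about each of its
critical points. After a translation, therefore, $u$ is even and
\[
u(0)=u_-,\qquad u(\ell)=u_+,\qquad u_x(0)=u_x(\ell)=0,\qquad u_x>0\ \text{ on }(0,\ell).
\]
Since $V'(u_\pm)\neq0$, the implicit function theorem shows that the wave persists, with this
normalization, for nearby $(a,E)$, and that $u$, $u_x$, $T$ and the mass
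\[
M=\int_0^Tu\,dx=2\int_0^\ell u\,dx
\]
are $C^1$ in $(a,E)$. Subscripts $a$ and $E$ denote partial derivatives, taken at fixed $x$.

Let $\cL:=-\partial_x^2-V''(u)=-\partial_x^2-f'(u)+c$. Differentiating the first equation of \eqref{ode}
gives
\begin{equation}\label{jacobi}
\cL u_x=0,\qquad \cL u_E=0,\qquad \cL u_a=-1.
\end{equation}
Differentiating the second, and evaluating where $u_x$ vanishes, gives
\begin{equation}\label{values}
V'(u)\,u_E=1,\qquad V'(u)\,u_a=u\qquad\text{at }x=0\text{ and }x=\ell.
\end{equation}
Finally, differentiating $u_x(0)=0$, $u_x(\ell)=0$ and the formula for $M$ with respect to
$p\in\{E,a\}$ gives
\begin{equation}\label{slopes}
u_{px}(0)=0,\qquad 2u_{px}(\ell)=T_p\,V'(u_+),\qquad 2\int_0^\ell u_p\,dx=M_p-T_p\,u_+.
\end{equation}

\section{Transverse Instability Analysis}

Linearize \eqref{gkp} about $u$ in the moving frame. A perturbation $e^{-\mu t+iky}v(x)$, with $k\in\RM$,
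solves the linearized equation exactly when
\begin{equation}\label{spec}
\left(\partial_x^2\cL-\sigma k^2\right)v=\mu\,\partial_xv.
\end{equation}
As in \cite{JZ}, the wave is \emph{spectrally unstable} if, for some $k$, this problem has $L^2(\RM)$
spectrum off the imaginary axis. It is enough to find a $T$-periodic solution $v\ne0$ with $\mu>0$.
Indeed, for a smooth bump function $\chi$, the functions $\chi(x/R)v(x)$ have norm of order $R^{1/2}$ and
solve \eqref{spec} up to an error of norm $O(R^{-1/2})$, so $\mu$ lies in the $L^2(\RM)$ spectrum.
Moreover, since $u$ is even, $e^{\mu t+iky}v(-x)$ is then an exponentially growing perturbation.

Let $H$ be the space of real, $T$-periodic, locally square integrable functions of mean zero, with the
inner product of $L^2(-\ell,\ell)$. Let $\Pi$ be the orthogonal projection onto $H$, and put
$X:=H\cap H^1_{\rm per}$. The operator $J:=\partial_x^{-1}$ is bounded, skew-symmetric and injective on
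$H$. We shall solve
\begin{equation}\label{pencil}
A_\eps v=\mu Jv,\qquad A_\eps:=\Pi\cL-\eps J^2,\qquad \eps:=\sigma k^2,
\end{equation}
with $v\in H\cap H^2_{\rm per}$. The equation itself shows that such a $v$ is $C^4$, and differentiating
twice gives \eqref{spec}. The quadratic form of $A_\eps$ on $X$ is $Q(v,v)+\eps\|Jv\|^2$, where
\[
Q(w,v):=\int_{-\ell}^{\ell}\left(w_xv_x-V''(u)\,wv\right)dx.
\]

Each $A_\eps$ has the form $A=-\partial_x^2+B$ with $B$ bounded and symmetric on $H$. Any such operator,
with domain $H\cap H^2_{\rm per}$, is self-adjoint with compact resolvent. Its eigenvalues
$\lambda_1\le\lambda_2\le\cdots\to\infty$ are given by the min-max principle:
\begin{equation}\label{minmax}
\lambda_j(A)=\min_{\substack{S\subset X\\ \dim S=j}}\ \max_{\substack{v\in S\\ \|v\|=1}}
\left(\|v_x\|^2+\langle Bv,v\rangle\right).
\end{equation}
We write $n(A)$ for the Morse index, that is, the number of negative eigenvalues counted with
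multiplicity. It is also the largest dimension of a subspace on which the quadratic form is negative
definite. The same notation is used for symmetric matrices.

\subsection{High Frequency Bound}

We first reduce instability to the parity of the Morse index. All that we need to know about large $\mu$
is contained in the estimate \eqref{pyth} below.

\begin{lem}\label{hfLem}
Let $A=-\partial_x^2+B$, with $B$ bounded and symmetric on $H$. If $\ker A=\{0\}$ and $n(A)$ is odd, then
$Av=\mu Jv$ for some $\mu>0$ and some nonzero $v\in H\cap H^2_{\rm per}$.
\end{lem}

\begin{proof}
Let $P_N$ be the orthogonal projection onto the span $H_N$ of $\cos(2\pi jx/T)$ and $\sin(2\pi jx/T)$,
$1\le j\le N$. This space is invariant under $\partial_x^2$ and $J$. Consider the real polynomial
\[
d_N(\mu):=\det\left((P_NA-\mu J)|_{H_N}\right).
\]
Its leading coefficient is $\det(J|_{H_N})=\prod_{j=1}^N\left(T/(2\pi j)\right)^2>0$. Since
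$\bigcup_NH_N$ is dense in $X$, formula \eqref{minmax} shows that the $j$th eigenvalue of $P_NA|_{H_N}$
tends to $\lambda_j(A)$ as $N\to\infty$. Taking $j=n(A)$ and $j=n(A)+1$, we see that for large $N$ exactly
$n(A)$ of these eigenvalues are negative and the rest are positive. Hence $d_N(0)<0$, and $d_N$ has a
root $\mu_N>0$. Thus there is $v_N\in H_N$ with $\|v_N\|=1$ and
\begin{equation}\label{galerkin}
v_N''+\mu_NJv_N=P_NBv_N.
\end{equation}
The two terms on the left are orthogonal, because $\langle v_N'',Jv_N\rangle=-\langle v_N',v_N\rangle=0$.
Therefore
\begin{equation}\label{pyth}
\|v_N''\|^2+\mu_N^2\|Jv_N\|^2\le\|B\|^2.
\end{equation}
By Rellich's theorem, a subsequence of $v_N$ converges weakly in $H^2_{\rm per}$ and strongly in $H$ to
some $v$ with $\|v\|=1$. Along it $\|Jv_N\|\to\|Jv\|>0$, so \eqref{pyth} also bounds $\mu_N$, and we may
assume that $\mu_N\to\mu\ge0$. The weak limit of \eqref{galerkin} is $Av=\mu Jv$, and $\mu\ne0$ because
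$\ker A=\{0\}$.
\end{proof}

\subsection{Low Frequency Index and Instability}

We next compute the Morse index at $k=0$ in terms of the matrix
\[
G:=\begin{pmatrix}T_E&T_a\\ M_E&M_a\end{pmatrix},\qquad \det G=-\{T,M\}_{a,E}.
\]

\begin{lem}\label{lfLem}
The matrix $G$ is symmetric and $n(A_0)=n(G)$. If $\det G\ne0$, then $\ker A_0=\spn\{u_x\}$.
\end{lem}

\begin{proof}
Let $Z:=\{z\in X:\ z(0)=z(\ell)=0\}$. On each of the intervals $(-\ell,0)$ and $(0,\ell)$, the function
$u_x$ is a Dirichlet eigenfunction of $\cL$ with eigenvalue $0$ and no interior zero. So $0$ is the lowest
Dirichlet eigenvalue, and it is simple. Thus $Q(z,z)\ge0$ for $z\in Z$, with equality only if $z$ is a
multiple of $u_x$ on each interval. The two multiples must agree, since $z$ has mean zero. Hence
\begin{equation}\label{Zpos}
Q(z,z)\ge0\ \text{ on }Z,\quad\text{with equality only for }z\in\spn\{u_x\}.
\end{equation}

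We now construct a complement of $Z$. For $p\in\{E,a\}$, let $w^p$ be the even $T$-periodic function with
\[
w^p=u_p+\tfrac r2\,u_x\quad\text{on }[0,\ell],
\]
where the constant $r=r(p)$ is chosen so that $w^p$ has mean zero. By \eqref{slopes}, this means that
\begin{equation}\label{mean}
(T_p-r)\,u_++r\,u_-=M_p,
\end{equation}
which determines $r$ because $u_+\ne u_-$. The function $w^p$ is continuous and piecewise $C^2$, so it
lies in $X$. By \eqref{jacobi}, $\cL w^p$ equals the same constant on both half periods, and constants are
orthogonal to every $v\in X$. Integrating by parts on the two half periods therefore leaves only the
boundary terms, which are equal by evenness. Using \eqref{slopes} and $u_{xx}=-V'(u)$, we obtain
\begin{equation}\label{key}
Q(w^p,v)=2\Big[w^p_x\,v\Big]_{0^+}^{\ell^-}
=(T_p-r)\,V'(u_+)\,v(\ell)+r\,V'(u_-)\,v(0),\qquad v\in X.
\end{equation}
At $x=0$ and $x=\ell$ we have $w^p=u_p$. So, by \eqref{values}, the pair
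$\big(V'(u_+)v(\ell),\,V'(u_-)v(0)\big)$ equals $(1,1)$ for $v=w^E$ and $(u_+,u_-)$ for $v=w^a$. These two
vectors form a basis of $\RM^2$, whence
\[
X=W\oplus Z,\qquad W:=\spn\{w^E,w^a\}.
\]
Moreover, \eqref{key} and \eqref{mean} give
\[
Q(w^p,z)=0\quad(z\in Z),\qquad Q(w^p,w^E)=T_p,\qquad Q(w^p,w^a)=M_p.
\]
In other words, $W$ and $Z$ are $Q$-orthogonal, and the matrix of $Q$ on $W$ is $G$. In particular, $G$ is
symmetric.

Write $v=w+z$ with $w\in W$ and $z\in Z$. By \eqref{Zpos} we have $Q(w,w)\le Q(v,v)$, so any subspace on
which $Q$ is negative definite projects injectively onto such a subspace of $W$. Hence $n(A_0)=n(G)$.
Finally, suppose that $\det G\ne0$ and $A_0v=0$. Then $Q(v,\cdot)$ vanishes on $W$, which forces $w=0$,
and \eqref{Zpos} gives $v\in\spn\{u_x\}$. Conversely, $A_0u_x=0$ by \eqref{jacobi}.
\end{proof}

The two lemmas now yield the theorem.

\begin{thm}[Johnson and Zumbrun]\label{main}
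Let $u=u(\cdot\,;a,E,c)$ be a periodic traveling wave of \eqref{gkdv} with $\sigma\{T,M\}_{a,E}>0$. Then
there is $k_0>0$ such that, whenever $0<|k|<k_0$, problem \eqref{spec} has a nonzero $T$-periodic solution
for some real $\mu>0$. In particular, $u$ is spectrally unstable to long wavelength transverse
perturbations in \eqref{gkp}.
\end{thm}

\begin{proof}
By \eqref{minmax}, each $\lambda_j(A_\eps)$ is continuous in $\eps$. It is also strictly increasing, since
$\|Jv\|^2$ has a positive minimum on the unit sphere of every finite dimensional subspace. Put $m=n(G)$.
By Lemma \ref{lfLem}, $A_0$ has $m$ negative eigenvalues and $\lambda_{m+1}(A_0)=0<\lambda_{m+2}(A_0)$.
For small $\eps=\sigma k^2\ne0$, the eigenvalue $\lambda_{m+1}$ therefore takes the sign of $\sigma$, while
all the others keep their signs. Thus $\ker A_\eps=\{0\}$ and
\[
(-1)^{n(A_\eps)}=\sigma\,(-1)^m=\sigma\sgn(\det G)=-\sgn\left(\sigma\{T,M\}_{a,E}\right)=-1.
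\]
Lemma \ref{hfLem} now provides a nonzero solution of \eqref{pencil}, and hence of \eqref{spec}, with
$\mu>0$.
\end{proof}

\section{Conclusions \& Discussion}

We have obtained the criterion of \cite{JZ} for both signs of $\sigma$ at once. No convexity of $f$, no
condition on $T_E$, and no one-dimensional stability of the wave was needed. The proof also explains the
form of the criterion. The matrix $G$, which is the Hessian of the classical action in $(E,a)$
\cite{BrJK}, is the linearized energy restricted to a plane that carries the whole Morse index. The sign
$\sigma$ decides whether the translation mode $u_x$ adds one more negative direction. The inequality
$\sigma\{T,M\}_{a,E}>0$ says that the total is odd.

The argument also identifies a range of unstable wave numbers. The index $n(A_{\sigma k^2})$ can change
only when an eigenvalue passes through zero. So $k_0$ in Theorem \ref{main} may be taken to be the first
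$k>0$ at which $A_{\sigma k^2}$ has a kernel, or $\infty$ if there is none.

Like the original, this proof says nothing when $\sigma\{T,M\}_{a,E}\le0$. Stability calls for other
tools; for the KdV waves in the KP-II equation, spectral stability is proved in \cite{HLP}.

\end{document}
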